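# A short proof of curvature-exponent rigidity for sub-Finsler Heisenberg groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borza, Magnabosco, Rossi and Tashiro proved that the curvature exponent of a sub-Finsler Heisenberg group is at least 5, with equality exactly when the norm comes from a scalar product. We give a short proof that treats all norms at once. Measure contraction makes a normalized Jacobian monotone under inclusion of arcs of the isoperimetrix. A variance bound then shows that the isoperimetrix is an ellipse. We also reprove their theorem that every exponent in $[5,\infty)$ occurs.

## 1. Introduction

Write $[v,w]=\det(v,w)$ for $v,w\in\mathbb R^2=\mathbb C$, and $|A|$ for the Lebesgue measure of a set $A$. The Heisenberg group is $\mathbb H=\mathbb R^2\times\mathbb R$ with the product
$$(x,z)(x',z')=(x+x',\,z+z'+\tfrac12[x,x']).$$
Fix any norm $\|\cdot\|$ on $\mathbb R^2$. A Lipschitz curve $(x,z)$ is horizontal if $\dot z=\frac12[x,\dot x]$, and its length is $\int\|\dot x\|$. Minimizing length defines a left-invariant distance. A *geodesic* is a constant-speed minimizer defined on $[0,1]$.

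By left invariance, Ohta's measure contraction property $\mathsf{MCP}(0,N)$ [12] for Lebesgue measure reads as follows. For every Borel set $A$ with $0<|A|<\infty$, there is a random geodesic $\gamma$ starting at $0$ such that $\gamma(1)$ is uniformly distributed in $A$ and
$$\gamma(\tau)\text{ has density at most }\tau^{-N}/|A|\qquad(0<\tau\le1).\tag{1}$$
In particular, the set $A_\tau$ of time-$\tau$ points of geodesics from $0$ to $A$ satisfies
$$|A_\tau|\ge\tau^N|A|.\tag{2}$$
The *curvature exponent* $N_{\rm curv}$ is the infimum of the $N>1$ for which $\mathsf{MCP}(0,N)$ holds, with $\inf\emptyset=\infty$.

**Theorem A** ([4, Theorem 1.1]). *For every norm, $N_{\rm curv}\ge5$. Equality holds if and only if the norm is induced by a scalar product.*

**Theorem B** ([4, Theorem 1.2]). *Every $N\in[5,\infty)$ is the curvature exponent of some $C^\infty$ strongly convex norm.*

### Previous work

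Juillet [8] proved that $N_{\rm curv}=5$ for the Euclidean norm, and Borza and Tashiro [5] studied the $\ell^p$ norms. Borza, Magnabosco, Rossi and Tashiro conjectured rigidity in [3] and proved both theorems in [4]. Later work treats Randers structures [9] and the failure of the curvature-dimension condition [11]. I know of no other proof of Theorem A.

The proof in [4] first invokes the theorem of [3] that $\mathsf{MCP}$ fails unless the norm is $C^1$ and strongly convex. That theorem has three separate cases. For the remaining norms, the proof uses three lemmas on finite differences to select a point and a scale. It then estimates an expansion of the Jacobian there, again with a case distinction.

### What is new

The theorems are those of [4]; the contribution here is the proof. It rests on three observations.

1. The Jacobian is exactly a double integral against a curvature measure $\mu$ that exists for every norm. The kernel is positive on short arcs.
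2. The Jacobian is symmetric in the endpoints of the arc. Measure contraction therefore compares an arc with *all* its subarcs.
3. For $N=5$, this comparison and a one-line variance bound show that the two halves of a small arc have almost equal mass. Hence $\mu$ is uniform.

The argument needs no regularity theorem, no selection of points and scales, and no division of norms into classes.

Several ingredients have precedents. The geodesics are due to Busemann [6] and Berestovskii [2], and their parametrization is that of convex trigonometry [10]. Testing $\mathsf{MCP}$ on the Jacobian comes from [8, 5, 3], and the quantity $V$ below is the leading term of the expansion in [3]. Small-scale comparison at density points, and interpolation of norms for Theorem B, appear in [4].

No result of those papers is assumed. Besides elementary convexity, we use only the existence of time-optimal controls and Pontryagin's maximum principle [1], and Lebesgue differentiation and the area formula [7].

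## 2. The geodesics

This section is classical. Proofs are included for completeness.

Let $g(\theta)=\max_{\|v\|\le1}[e^{i\theta},v]$. Up to a quarter turn, this is the support function of the unit ball. Thus $g$ is positive, Lipschitz and $\pi$-periodic, and $g+g''$ is a nonnegative measure. Conversely, every such $g$ comes from a norm.

The convex body
$$K=\{q:[q,v]\le\|v\|\text{ for all }v\}$$
is the dual unit ball rotated by a quarter turn, and $\|v\|=\max_{q\in K}[q,v]$. The norm comes from a scalar product exactly when the *isoperimetrix* $\partial K$ is an ellipse. Parametrize $\partial K$ by twice the swept area:
$$Q(s)=\frac{e^{i\theta}}{g(\theta)},\qquad s=\int_0^\theta g^{-2}.$$
The map $Q$ is Lipschitz with period $L=2|K|$. Its right derivative is $u=(ig-g')e^{i\theta}$, and $du/d\theta=-(g+g'')e^{i\theta}$ in the sense of measures. Hence
$$[Q,u]=1,\qquad du=-Q\,d\mu,\tag{3}$$
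where $\mu$ is the image of the measure $g(g+g'')$ under $\theta\mapsto s$. It is a nonnegative, locally finite, $L$-periodic measure on $\mathbb R$. Since tangent lines support $K$, we have $\|u\|=[Q,u]=1$.

**Lemma 1** (Busemann). *A closed Lipschitz plane curve with $\oint[x,\dot x]=L$ has length at least $L$. If equality holds, its arclength parametrization is $s\mapsto Q(s+c)+v$ for some $c\in\mathbb R$ and $v\in\mathbb R^2$.*

*Proof.* Take a shortest such curve, parametrized by arclength on $[0,T]$. Its lift is time-optimal for the system $\dot x=w$, $\dot z=\frac12[x,w]$, $\|w\|\le1$. Apply the maximum principle with Hamiltonian $[p,w]+\frac\nu2[x,w]$, and put $q=p+\frac\nu2x$. We obtain constants $\nu,H$ with $(q,\nu)\ne0$ and
$$\dot q=\nu\dot x,\qquad [q,\dot x]=\max_{\|w\|\le1}[q,w]=H\quad\text{a.e.}$$
If $H=0$, then $q\equiv0$ and $\nu=0$, which is excluded. So normalize $H=1$.

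Then $q\in\partial K$ and $[q,\dot q]=\nu$, so $q(s)=Q(c+\nu s)$. Also $T=\oint[q,\dot x]=\nu L$, so $\nu>0$. Since $q$ is closed, $\nu T=\nu^2L$ is a multiple of $L$. Thus $\nu\ge1$ and $T\ge L$. If $T=L$, then $\nu=1$ and $x-q$ is constant. ∎

Put $W=\{(\rho,a,b):\rho(b-a)>0,\ |b-a|<L\}$ and $b_\tau=a+\tau(b-a)$. For $(\rho,a,b)\in W$, the plane curve $\tau\mapsto\rho(Q(b_\tau)-Q(a))$ has constant speed $\rho(b-a)$. By (3), its horizontal lift from $0$ is $E_\tau(\rho,a,b):=E(\rho,a,b_\tau)$, where
$$E(\rho,a,b)=\Big(\rho\big(Q(b)-Q(a)\big),\ \tfrac{\rho^2}{2}\big(b-a-[Q(a),Q(b)]\big)\Big).\tag{4}$$

**Lemma 2.** *This lift is a geodesic. It is the only geodesic with its endpoints, provided the part of $\partial K$ complementary to the arc between the parameters $a$ and $b$ is not a segment. In particular, it is unique if $|b-a|<L/2$.*

*Proof.* Replacing a plane curve $x(\tau)$ by $x(1)-x(1-\tau)$ preserves length and changes the endpoint $(x,z)$ of its lift to $(x,-z)$. It also exchanges $(\rho,a,b)$ with $(-\rho,b,a)$. By this symmetry and scaling, we may assume $a<b$ and $\rho=1$.

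Take a competitor of length at most $b-a$. Translate its projection to start at $Q(a)$, and close it with $Q|_{[b,a+L]}$. The resulting curve has $\oint[x,\dot x]=L$ and length at most $L$. By Lemma 1 its length is exactly $L$, which proves minimality.

Moreover, its arclength parametrization on $[a,a+L]$ is $Q(s+c)+v$, and this equals $Q(s)$ on $[b,a+L]$. Almost everywhere on the latter interval, $u(s+c)=u(s)$, so
$$[v,u(s)]=[Q(s),u(s)]-[Q(s+c),u(s+c)]=0.$$
Unless the complementary arc is a segment, this forces $v=0$ and then $c\in L\mathbb Z$. If $b-a<L/2$, that arc contains antipodal points of $\partial K$, so it is not a segment. ∎

## 3. The Jacobian is monotone under inclusion

For the open interval $I$ with endpoints $a,b$, in either order, define
$$J(a,b)=J(I)=\iint_{s<t,\ s,t\in I}(t-s)\,[Q(s),Q(t)]\,d\mu(s)\,d\mu(t).\tag{5}$$
Call a nonempty open interval *short* if its length is less than $L/2$. Since $Q(s+L/2)=-Q(s)$, the integrand in (5) is positive when $I$ is short.

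**Lemma 3.** *If $a$ and $b$ are not atoms of $\mu$, then*
$$\det DE=\rho^3\int_a^b[u(r)-u(a),\,u(b)-u(r)]\,dr=\rho^3J(a,b).\tag{6}$$

*Proof.* Apply the shear $(\xi,\zeta)\mapsto(\xi,\ \zeta+\frac\rho2[Q(a)+Q(b),\xi])$, which has determinant one, to the columns of $DE$. Since $[Q,u]=1$, they become
$$\int_a^b(u(r),\rho)\,dr,\qquad-\rho\,(u(a),\rho),\qquad\rho\,(u(b),\rho).$$
This gives the first equality. The integral in (6) is symmetric in $a,b$, so assume $a<b$. Substitute
$$u(r)-u(a)=-\int_{(a,r]}Q\,d\mu,\qquad u(b)-u(r)=-\int_{(r,b)}Q\,d\mu,$$
and integrate first in $r$. The result is (5). ∎

**Lemma 4.** *If $N=N_{\rm curv}$ is finite, then*
$$\frac{J(I')}{|I'|^{N-1}}\ge\frac{J(I)}{|I|^{N-1}}\qquad\text{for all short intervals }I'\subset I.\tag{M}$$

*Proof.* Since (M) passes to limits in $N$, it suffices to derive it from $\mathsf{MCP}(0,N)$. Fix $\tau\in(0,1)$. We claim that
$$|\det DE_\tau|\ge\tau^N|\det DE|\quad\text{a.e. on }W\cap\{|b-a|<L/2\}.$$
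Suppose this fails on a set of positive measure. There $\det DE\ne0$. The set where a locally Lipschitz map has invertible differential is a countable union of Borel sets on which the map is injective [7, 3.2.2]. So the inequality fails on a compact set $C$ of positive measure on which $E$ is injective. For $A=E(C)$, Lemma 2 gives $A_\tau=E_\tau(C)$. By the area formula,
$$|A_\tau|\le\int_C|\det DE_\tau|<\tau^N\int_C|\det DE|=\tau^N|A|,$$
contradicting (2).

Since $\det DE_\tau=\tau\rho^3J(a,b_\tau)$ a.e., the claim gives
$$J(a,b_\tau)\ge\tau^{N-1}J(a,b)\tag{7}$$
for almost every pair with $0<|b-a|<L/2$.

In fact (7) holds for every such pair. If $a<b$, approach $(a,b)$ through pairs $(a',b')$ that satisfy (7) and lie in the open sector $\{a'>a,\ b'_\tau<b_\tau\}$. There $b'<b$ as well, so both intervals are approached from inside, and dominated convergence applies in (5). If $b<a$, use the opposite sector.

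Because $J$ is symmetric, (7) says that shortening a short interval *at either end* cannot decrease $J(I)/|I|^{N-1}$. Two such moves lead from $I$ to $I'$. ∎

## 4. Rigidity

We compare $J$ with a variance. Let $I$ be short, and let $s<t$ lie in $I$. Integrating (3) twice gives
$$[Q(s),Q(t)]=(t-s)-\int_{(s,t)}(t-r)\,[Q(s),Q(r)]\,d\mu(r).$$
The integrand is nonnegative, so $[Q(s),Q(t)]\le t-s$. Inserting this bound in the integral gives $[Q(s),Q(t)]\ge(t-s)(1-|I|\mu(I))$. Therefore
$$\big(1-|I|\mu(I)\big)V(I)\le J(I)\le V(I),\tag{8}$$
where
$$V(I):=\iint_{s<t,\ s,t\in I}(t-s)^2\,d\mu(s)\,d\mu(t)=\mu(I)\int_I(t-c)^2\,d\mu(t).$$
Here $c$ is the barycentre of $\mu|_I$, or any point if $\mu(I)=0$.

**Proposition 5.** *Suppose (M) holds for some real $N$. Then $J(I)>0$ for every short $I$, and $N\ge5$. If $N=5$, then $\partial K$ is an ellipse.*

*Proof.* **Step 1: positivity.** Off the support of $\mu$, the map $Q$ is locally affine. A convex body cannot be bounded by fewer than three segments, so the support has at least three points per period. Two support points are therefore at distance at most $L/3$, and a short interval containing both has $J>0$.

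If $I$ and $\tilde I$ are overlapping short intervals and $J(I)>0$, then
$$J(\tilde I)\ge J(\tilde I\cap I)>0$$
by (5) and (M). Any two short intervals are joined by a finite chain of overlapping ones, so $J>0$ on all of them.

**Step 2: shrinking to a point.** Let $k$ be the density of the absolutely continuous part of $\mu$. By Lebesgue differentiation, for almost every $r$ the total variation of $\mu-k(r)\,ds$ on $I'=(r-\varepsilon,r+\varepsilon)$ is $o(\varepsilon)$. Hence $V(I')/|I'|^4\to k(r)^2/12$. For such a point $r$ in a short interval $I$, (M) and (8) give
$$0<\frac{J(I)}{|I|^{N-1}}\le|I'|^{5-N}\Big(\frac{k(r)^2}{12}+o(1)\Big)\qquad(\varepsilon\to0).$$
Thus $N\ge5$. From now on let $N=5$, and define $m=m(I)>0$ by $J(I)=m^2|I|^4/12$. The same inequality gives $k\ge m$ a.e. on $I$, so
$$\mu\ge m\,ds\quad\text{on }I.\tag{9}$$

**Step 3: the variance bound.** By (9),
$$V(I)\ge\mu(I)\,m\int_I(t-c)^2\,dt\ge\mu(I)\,m\,|I|^3/12.$$
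Insert this in (8) and divide by $m|I|^3/12$. We get
$$m|I|\ge\mu(I)-|I|\mu(I)^2,$$
an inequality that is trivial when $|I|\mu(I)>1$. By (9), each of the two halves $I^\pm$ of $I$ has mass at least $m|I|/2$. Consequently
$$|\mu(I^+)-\mu(I^-)|\le\mu(I)-m|I|\le|I|\,\mu(I)^2.\tag{10}$$

**Step 4: summing around the circle.** Cut $\mathbb R/L\mathbb Z$ into $n\ge5$ equal intervals whose endpoints are not atoms. Let $\mu_1,\dots,\mu_n$ be their masses in cyclic order, and let $M>0$ be the total mass. Apply (10) to each pair of neighbours:
$$\max_j\mu_j-\min_j\mu_j\le\sum_j|\mu_{j+1}-\mu_j|\le\frac{2L}n\sum_j(\mu_j+\mu_{j+1})^2\le\frac{8LM}{n}\max_j\mu_j.$$
So $\mu_j=(1+o(1))M/n$ as $n\to\infty$, uniformly in $j$. Approximating any interval from inside and outside by these cells shows that $\mu=\kappa^2\,ds$, where $\kappa^2=M/L$.

Now (3) reads $Q''=-\kappa^2Q$. Hence
$$Q(s)=Q(0)\cos\kappa s+\kappa^{-1}u(0)\sin\kappa s,$$
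which parametrizes an ellipse centred at $0$. ∎

Lemma 4 and Proposition 5 show that $N_{\rm curv}\ge5$ for every norm, and that equality forces a scalar product. The remaining implication of Theorem A is Juillet's theorem [8], which we recover next.

## 5. The Euclidean case and prescribed exponents

Call the norm *regular* if $g$ is smooth and $g+g''>0$. Its unit circle is then smooth, with radius of curvature $g+g''$, so the norm is $C^\infty$ and strongly convex. Moreover, $\mu=k\,ds$ with $k$ smooth and positive, and $u$ runs counterclockwise around the unit circle once per period. Evaluating the integral in (6) gives
$$J(a,b)=[\,Q(b)-Q(a)-(b-a)u(a),\ u(b)-u(a)\,].\tag{11}$$

Put $F(a,\omega)=J(a,a+\omega)/\omega^4$. By (8) and Taylor's formula, $F$ extends smoothly to $\omega=0$, with $F(a,0)=k(a)^2/12$. For $a<r<b<a+L$, the integrand in (6) is twice the area of the positively oriented triangle $u(a),u(r),u(b)$. Thus $F>0$ for $|\omega|<L$.

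**Lemma 6.** *For a regular norm,*
$$N_{\rm curv}=5+\sup_{a\in\mathbb R,\ |\omega|<L}\frac{\omega\,\partial_\omega F}{F}.\tag{12}$$

*Proof.* Since $\partial K$ contains no segment, all geodesics in Lemma 2 are unique. The planar velocity $\tau\mapsto\rho(b-a)u(b_\tau)$ determines the parameters in $W_0=W\cap\{0\le a<L\}$. So $E$ is injective on $W_0$, and hence so is $E_\tau$ for $0<\tau\le1$.

Next, $E(W_0)$ has full measure. Fix $x\ne0$, and consider the chords of $K$ parallel to $x$. For each, choose $a<b<a+L$ and $\rho>0$ so that its endpoints satisfy $\rho(Q(b)-Q(a))=x$. The last coordinate $z$ in (4) is $\rho^2$ times the area between arc and chord. As the chord sweeps across $K$, $b-a$ runs from $0$ to $L$ and $z$ varies continuously. At the start $z\to0$, because the area is $O((b-a)^3)$ and $\rho=O(1/(b-a))$. At the end $z\to\infty$, because the area tends to $|K|$ and $\rho\to\infty$. So all $z>0$ occur, and all $z<0$ occur by the symmetry used in Lemma 2.

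The random geodesic in (1) is therefore determined by its endpoint. By change of variables, its density at time $\tau$ at the point $E_\tau(\rho,a,b)$, where $E(\rho,a,b)\in A$, is
$$\frac1{|A|}\,\frac{J(a,b)}{\tau J(a,b_\tau)}.$$
Hence $\mathsf{MCP}(0,N)$ is equivalent to (7) for all $0<|b-a|<L$ and $0<\tau<1$. This says that $|\omega|^{5-N}F(a,\omega)$ is nonincreasing in $|\omega|$ on each side of $0$. Taking logarithmic derivatives gives (12). ∎

**End of the proof of Theorem A.** The automorphisms $(x,z)\mapsto(Tx,(\det T)z)$, $T\in GL_2(\mathbb R)$, multiply Lebesgue measure by constants. They reduce any scalar product to the standard one, for which $Q(s)=e^{is}$ and $L=2\pi$. Then (11) gives $J=2-2\cos\omega-\omega\sin\omega$. With $y=\omega/2$,
$$F=\frac{\sin y\,(\sin y-y\cos y)}{4y^4}=\frac14\,\frac{\sin y}{y}\int_0^1r^2\,\frac{\sin ry}{ry}\,dr.$$
Since $(\sin y)/y$ is positive and decreasing on $(0,\pi)$, the function $F$ decreases in $|\omega|$ for $|\omega|<2\pi$. So $N_{\rm curv}=5$ by (12). ∎

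**Proof of Theorem B.** Mollify $|\cos\theta|+|\sin\theta|$ with a narrow nonnegative kernel. This gives a smooth, positive, $\pi$-periodic function $g_1$ such that $g_1+g_1''$ is nonnegative and vanishes on an interval. Set
$$g_\lambda=1-\lambda+\lambda g_1\qquad(0\le\lambda\le1).$$
The corresponding $L_\lambda$, $Q_\lambda$, $J_\lambda$ and $F_\lambda$ are jointly smooth in all their variables. For $\lambda<1$ the norm is regular. Let $N(\lambda)$ be its curvature exponent, so that $N(0)=5$.

*The function $N$ is finite and continuous on $[0,1)$.* At $\omega=b-a=\pm L_\lambda$, formulas (11) and (3) give $J_\lambda=0$ and $\partial_bJ_\lambda=-\omega k_\lambda(a)$. Hence at these points
$$\omega\,\partial_\omega F_\lambda=-k_\lambda(a)/L_\lambda^2<0.$$
The function $\Phi_\lambda=\max(\omega\,\partial_\omega F_\lambda,0)/F_\lambda$ therefore vanishes near them. It thus extends continuously, jointly in $(\lambda,a,\omega)$, to $0\le\lambda<1$ and $|\omega|\le L_\lambda$. The supremum in (12) is nonnegative, as $\omega=0$ shows. So
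$$N(\lambda)=5+\max_{0\le\alpha\le1,\ |\beta|\le1}\Phi_\lambda(\alpha L_\lambda,\beta L_\lambda),$$
which is finite and continuous.

*The function $N$ is unbounded.* Otherwise, by Lemma 4, (M) would hold with one fixed exponent for all $\lambda<1$, and by continuity also for $\lambda=1$. But for $\lambda=1$ the measure $\mu$ vanishes on an interval. This contradicts the positivity of $J$ in Proposition 5.

By the intermediate value theorem, $N(\lambda)$ takes every value in $[5,\infty)$. ∎
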